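\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dcrit}{\delta_{\mathrm{crit}}}
\DeclareMathOperator{\wt}{w}

\begin{document}
\title[A short proof of the bound on ordered codes]
{A short proof of the linear programming bound on ordered codes and orthogonal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Date}\/: December 2026. {\em AMS Subject Classification}: Primary 94B65, Secondary 05B15.}

\begin{abstract}
We give a short, self-contained proof of the Barg--Purkayastha bound on codes
and orthogonal arrays in the ordered Hamming space. It rests on one inequality
of Nash type, which turns an arbitrary test function into a bound. The finite
bound follows with its constant halved, and the asymptotic bound follows
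together with its refinement for blocks of length two.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Codes and arrays in the ordered Hamming space}
Fix integers $q\ge2$ and $r,n\ge1$, and put $\cQ=\mathbb Z/q\mathbb Z$. The set
$X=\cQ^{r,n}$ consists of the vectors $x=(x_1,\dots,x_n)$ with blocks
$x_j\in\cQ^r$. The weight of a block is the position of its last nonzero entry,
or $0$ if there is none. The {\em ordered weight} $\wt(x)$ is the sum of the
weights of the blocks, and the {\em shape} of $x$ is $(e_1,\dots,e_r)$, where
$e_i$ counts the blocks of weight $i$.

An $(nr,M,d)$ {\em code} is a set of $M$ vectors whose nonzero differences all
have weight at least $d$. A nonempty set $A\subset X$ is a $(t,n,r,q)$
{\em ordered orthogonal array} (OOA) of strength $t\le nr$ if, whenever
$t_1+\dots+t_n=t$ and $0\le t_j\le r$, every vector of $\cQ^t$ occurs equally
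often when we keep only the first $t_j$ entries of the $j$th block of each
member of $A$.

The weight goes back to Niederreiter \cite{nie86} and to Rosenbloom and
Tsfasman \cite{ros97}. The arrays were used by Lawrence \cite{law96} and by
Mullen and Schmid \cite{mul96} to describe $(t,m,s)$-nets. Martin and Stinson
\cite{mar99} placed both objects within Delsarte's theory \cite{del73}; see
also Bierbrauer \cite{bie07}. Barg and Purkayastha \cite{bp} then extended to
this space the first linear programming bound of McEliece, Rodemich, Rumsey and
Welch \cite{mrrw}. Their main result is a finite bound on codes and OOAs and
its asymptotic form \cite[Theorems 5.2 and 5.6]{bp}. (Theorem numbers refer to
the arXiv version.)

The proof in \cite{bp} follows the spectral method of Bachoc \cite{bac06} and
of Barg and Nogin \cite{bn06}. It constructs multivariate Krawtchouk
polynomials, computes their block three-term recurrence, applies the
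Perron--Frobenius theorem to a perturbation of the resulting matrix, and
estimates the spectral radius by counting lattice points. We know of no other
proof for $r>1$. For binary codes in the Hamming metric there are several, for
instance by counting walks \cite{ll23} or by a coding converse for quantum
channels \cite{ag26}; see also \cite{cd24,bar26}. The closest to ours is that
of Navon and Samorodnitsky \cite{ns09}, which builds on Friedman and Tillich
\cite{ft05} and has a Euclidean counterpart in Cohn and Elkies \cite{ce03}. It
requires a nonnegative function that satisfies an eigenvalue inequality at
every point. Moreover, its bound is inversely proportional to the margin by
which the eigenvalue exceeds a threshold, whereas the theorem of \cite{bp}
allows this margin to be zero.

In this paper we remove the pointwise requirement. In Section~\ref{sec:nash} we
prove an inequality that holds for {\em every} test function, by maximizing a
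quadratic form over probability vectors. In Section~\ref{sec:bounds} we
substitute two functions into it. Adding the indicator of a ball to a function
supported inside the ball gives the finite bound, with $2$ in place of the
constant $4$ and with no margin needed. A truncated product function gives the
asymptotic bound; here a misprint in \cite{bp} has to be corrected when $q>2$.
We need no orthogonal polynomials, association schemes or Perron vectors, and
we use no result of \cite{bp}. Section~\ref{sec:two}, on which the main result
does not depend, shows that the sharper asymptotic bound for $r=2$
\cite[Theorem 6.1]{bp} comes from the same product function. The finite
estimate for $r=2$ \cite[Theorem 6.2]{bp} is not considered.

\subsection{Notation}
For functions on $X$, the inner product and the norms $\|\cdot\|_1$,
$\|\cdot\|_2$ are taken with respect to counting measure. With
$\omega=e^{2\pi i/q}$, the Fourier transform is
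$\hat f(x)=\sum_{\xi\in X}f(\xi)\omega^{x\cdot\xi}$. We write $|\xi|$ for the
number of nonzero blocks of $\xi$, and $B_k=\{\xi:|\xi|\le k\}$. Finally,
$$
 \dcrit=\frac1r\sum_{i=1}^r(1-q^{-i}),\qquad
 h_q(y)=-y\log_q\frac y{q-1}-(1-y)\log_q(1-y).
$$

\section{A Nash Inequality for Codes and Arrays}\label{sec:nash}

\subsection{Delsarte's conditions}
Let $d>0$. Call a nonzero function $\mu$ on $X$ {\em admissible} if
$$
 \mu\ge0,\qquad \hat\mu\ge0,\qquad \mu(x)=0\ \text{ for }0<\wt(x)<d.
$$
By Fourier inversion $\mu(x)\le\mu(0)$ for all $x$. Let $m=m(n,d)$ be the
supremum of $\hat\mu(0)/\mu(0)$ over admissible $\mu$, so that
$1\le m\le q^{nr}$. The following standard lemma lets us treat codes and arrays
together.

\begin{lemma}\label{lem:del}
An $(nr,M,d)$ code has $M\le m$. A $(d-1,n,r,q)$ OOA of size $M'$ has
$M'\ge q^{nr}/m$.
\end{lemma}
\begin{proof}
For a code $C$, let $\mu(x)$ count the pairs in $C^2$ with difference $x$. Then
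$\hat\mu=|\hat\one_C|^2$, so $\mu$ is admissible and
$\hat\mu(0)/\mu(0)=M^2/M$.

For an array $A$, take $\mu=|\hat\one_A|^2$. Then $q^{-nr}\hat\mu(\xi)$ counts
the pairs in $A^2$ with difference $\xi$. If $0<\wt(x)<d$, then $x$ is
supported on a set of $d-1$ coordinates on which $A$ is equidistributed, so
$\hat\one_A(x)=0$. Thus $\mu$ is admissible and
$\hat\mu(0)/\mu(0)=q^{nr}M'/(M')^2$.
\end{proof}

\subsection{The Laplacian}
Let $E_{ij}$ be the operator that averages a function over the last $i$
coordinates of the $j$th block, and put
$$
 \cL=\sum_{j=1}^n\sum_{i=1}^r(I-E_{ij}).
$$
We use two properties of this real symmetric matrix.

\medskip
(i) $\widehat{\cL f}=\wt\cdot\hat f$. Indeed, $I-E_{ij}$ multiplies $\hat f(x)$
by $0$ if the last $i$ entries of $x_j$ vanish and by $1$ otherwise, and the
latter happens for exactly $\wt(x_j)$ values of $i$. In particular,
$\|\cL\|\le nr$, the values of $\cL f$ sum to zero, and the kernel of $\cL$
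consists of the constants.

\medskip
(ii) The off-diagonal entries of $\cL$ are nonpositive, and they vanish unless
the two vectors differ in just one block. In particular,
$\langle\cL|f|,|f|\rangle\le\langle\cL f,f\rangle$.

\subsection{The inequality}
Put $\Gamma(f)=d\|f\|_2^2-\langle\cL f,f\rangle$. The next result bounds the
$\ell_2$ norm by the Dirichlet form and the $\ell_1$ norm, as does the
inequality of Nash \cite{nas58}.

\begin{theorem}\label{thm:nash}
Every function $f$ on $X$ satisfies
\begin{equation}\label{eq:nash}
 \Gamma(f)\le\frac dm\,\|f\|_1^2.
\end{equation}
\end{theorem}
\begin{proof}
By (ii) and homogeneity, it suffices to bound the maximum $c$ of $\Gamma$ over
probability vectors. The uniform distribution shows that $c>0$. Let $f$ attain
the maximum, and put $u=df-\cL f$, which is half the gradient of $\Gamma$ at
$f$. Mass can be moved in either direction between any two points of the
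support of $f$, so $u$ is constant on the support. The constant is
$\langle u,f\rangle=c$. Off the support, $u=-\cL f\ge0$ by (ii). Hence $u\ge0$
everywhere.

By (i), $\hat u=(d-\wt)\hat f$, and $\hat f(0)=1$. So for every admissible
$\mu$,
$$
 d\,\mu(0)\ \ge\ \sum_x\mu(x)(d-\wt(x))|\hat f(x)|^2
 \ =\ \sum_{\xi,\eta}\hat\mu(\xi-\eta)u(\xi)f(\eta)\ \ge\ c\,\hat\mu(0).
$$
On the left we dropped the nonpositive terms with $x\ne0$, and on the right the
nonnegative terms with $\xi\ne\eta$. Thus $cm\le d$.
\end{proof}

{\em Remark.} The last display is Delsarte's argument, applied to a function of
the form used in \cite{mrrw} and written on the group as in \cite{ns09}.
Optimizing a quadratic form over the simplex is familiar from Motzkin and Straus
\cite{ms65}. Our observation is that the maximizer automatically has the
positivity that Delsarte's argument needs, so it never has to be found. We are
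not aware of an earlier statement of \eqref{eq:nash}.

\section{The Linear Programming Bound}\label{sec:bounds}

\subsection{The finite bound}
Fix $1\le\kappa\le n-1$ and put $B=B_\kappa$. Resampling the last $i$
coordinates of the $j$th block can take a vector $\xi\in B$ out of $B$ only if
$|\xi|=\kappa$ and $\xi_j=0$, and it then does so with probability $1-q^{-i}$.
Therefore
\begin{equation}\label{eq:beta}
 \beta:=\langle\cL\one_B,\one_B\rangle
 =r\dcrit(n-\kappa)\binom n\kappa(q^r-1)^\kappa.
\end{equation}

\begin{theorem}\label{thm:ball}
If some nonzero $f$ supported on $B_{\kappa-1}$ has $\Gamma(f)\ge0$, then
$$
 m\le|B|+\beta/d.
$$
\end{theorem}
\begin{proof}
Replacing $f$ by a multiple of $|f|$, we may assume that $f\ge0$ and
$\|f\|_1=\beta/d$. The function $\cL f$ is supported on $B$ and its values sum
to zero, so $\langle\cL f,\one_B\rangle=0$. With
$y=\|f+\one_B\|_1=|B|+\beta/d$, we get
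$$
 \Gamma(f+\one_B)=\Gamma(f)+2d\|f\|_1+d|B|-\beta\ \ge\ dy.
$$
By \eqref{eq:nash}, $dy\le dy^2/m$, that is, $m\le y$.
\end{proof}

This estimate can be tight. For $q=2$, $r=\kappa=1$, $d=n/2$ and
$f=\one_{\{0\}}$ it reads $m\le2n$, which Hadamard codes attain.

It remains to translate Theorem~\ref{thm:ball} into the language of \cite{bp}.
Let $V_k$ be the space of real functions on $X$ that are polynomials of degree
at most $k$ in the shape. Put $P(x)=\dcrit rn-\wt(x)$. Let $\lambda_k$ be the
largest eigenvalue of the operator on $V_k$ that multiplies by $P$ and then
projects orthogonally to $V_k$. (The inner product used in \cite{bp} is ours
divided by $q^{nr}$.) By Rayleigh's principle,
\begin{equation}\label{eq:theta}
 \theta_k:=\dcrit rn-\lambda_k
 =\min_{0\ne G\in V_k}\frac{\sum_x\wt(x)G(x)^2}{\sum_xG(x)^2}.
\end{equation}
The next statement is \cite[Theorem 5.2]{bp} with $4$ replaced by $2$. The
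range of $\kappa$ is the one in which the expressions are defined.

\begin{theorem}\label{thm:finite}
Let $d\ge1$ and $1\le\kappa\le n-1$ be integers such that
$P(x)\le\lambda_{\kappa-1}$ whenever $\wt(x)\ge d$. Then every $(nr,M,d)$ code
and every $(d-1,n,r,q)$ OOA of size $M'$ satisfy
$$
 \max\Big\{M,\ \frac{q^{nr}}{M'}\Big\}\le
 \frac{2r\dcrit(n-\kappa)(q^r-1)^\kappa}{\dcrit rn-\lambda_\kappa}\binom n\kappa.
$$
\end{theorem}
\begin{proof}
All weights $0,\dots,nr$ occur and $\theta_{\kappa-1}\le nr$, so the hypothesis
gives $d\ge\theta_{\kappa-1}\ge\theta_\kappa$.

Each $e_i$ is a sum of functions of one block. Hence each $G\in V_k$ is a sum
of functions of at most $k$ blocks, and so $G=\hat f$ with $f$ supported on
$B_k$. By (i) and Parseval's identity, the quotient in \eqref{eq:theta} is then
$\langle\cL f,f\rangle/\|f\|_2^2$. For $k=\kappa-1$ this provides the function
required in Theorem~\ref{thm:ball}. For $k=\kappa$ it shows that
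$\theta_\kappa>0$, because no nonzero constant is supported on $B$.

Next, let $z_j$ be $1$ if $x_j=0$ and $0$ otherwise. Then
$$
 \hat\one_B(x)=\sum_{J\subset\{1,\dots,n\},\ |J|\le\kappa}\ \prod_{j\in J}(q^rz_j-1).
$$
This is a symmetric polynomial of degree at most $\kappa$ in $0/1$ variables,
hence a polynomial of degree at most $\kappa$ in
$\sum_jz_j=n-e_1-\dots-e_r$. Thus $\hat\one_B\in V_\kappa$, and
$\theta_\kappa\le\beta/|B|$. It follows that
$m\le|B|+\beta/d\le2\beta/\theta_\kappa$. Now apply \eqref{eq:beta} and
Lemma~\ref{lem:del}.
\end{proof}

\subsection{The asymptotic bound}
Fix $q$ and $r$, and for $\delta\ge0$ define
$$
 \rho(\delta)=\limsup_{n\to\infty,\ d/(nr)\to\delta}\ \frac{\log_qm(n,d)}{nr}.
$$
The {\em rate} of a set of $M$ vectors is $(nr)^{-1}\log_qM$. By
Lemma~\ref{lem:del}, codes of relative distance $\delta$ have asymptotic rate
at most $\rho(\delta)$, and OOAs of relative strength $\delta$ have asymptotic
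rate at least $1-\rho(\delta)$.

For a function $\varphi\ge0$ on a single block $\cQ^r$ with $\|\varphi\|_2=1$,
put
$$
 \cE(\varphi)=\langle\cL\varphi,\varphi\rangle,\qquad
 H(\varphi)=-\sum_{\eta\in\cQ^r}\varphi(\eta)^2\log_q\varphi(\eta)^2,
$$
where $\cL$ is taken with $n=1$. We test \eqref{eq:nash} on tensor powers of
$\varphi$. Such functions are standard in the study of logarithmic Sobolev
inequalities (see \cite{sam08} for the link with codes), and in the binary case
they describe the pure-state channel of \cite{ag26}.

\begin{lemma}\label{lem:ent}
If $\cE(\varphi)\le r\delta$, then $\rho(\delta)\le H(\varphi)/r$.
\end{lemma}
\begin{proof}
First suppose that $\cE(\varphi)<r\delta$. The function
$f(\xi)=\prod_j\varphi(\xi_j)$ has $\|f\|_2=1$ and
$\Gamma(f)=d-n\cE(\varphi)$. Fix $\varepsilon>0$ and let
$$
 T=\{\xi:f(\xi)^2\ge q^{-n(H(\varphi)+\varepsilon)}\},\qquad g=f\one_T.
$$
By the Cauchy--Schwarz inequality,
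$\|g\|_1^2\le|T|\le q^{n(H(\varphi)+\varepsilon)}$. The blocks are independent
under the distribution $f^2$, so the weak law of large numbers gives
$\|f-g\|_2\to0$. Since $d$ and $\|\cL\|$ are $O(n)$, we obtain
$\Gamma(g)=n(r\delta-\cE(\varphi)+o(1))$. Now \eqref{eq:nash} yields
$m=O(q^{n(H(\varphi)+\varepsilon)})$, and we let $\varepsilon\to0$.

If $\cE(\varphi)=r\delta>0$, apply this to $(\varphi+a)/\|\varphi+a\|_2$, which
has a smaller value of $\cE$ for every constant $a>0$, and let $a\to0$. If
$\cE(\varphi)=0$, then $\varphi$ is constant, $H(\varphi)=r$, and the claim
follows from $m\le q^{nr}$.
\end{proof}

Say that $\eta\in\cQ^r$ has {\em level} $k$ if $k$ is the least number such
that $\eta$ is supported on the last $k$ coordinates. There are $v_k$ blocks of
level $k$, where $v_0=1$ and $v_k=(q-1)q^{k-1}$ for $1\le k\le r$. Given a
probability vector $(\tau_0,\dots,\tau_r)$, define
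\begin{equation}\label{eq:phi}
 \varphi(\eta)=\sqrt{\tau_k/v_k}\qquad\text{for $\eta$ of level $k$}.
\end{equation}
Averaging over the last $i$ coordinates leaves $\varphi$ unchanged at levels
above $i$, and replaces it by its mean on the $q^i$ remaining blocks. Hence
\begin{equation}\label{eq:E}
 \cE(\varphi)=\sum_{i=1}^r\bigg(\sum_{k=0}^i\tau_k
   -q^{-i}\Big(\sum_{k=0}^i\sqrt{\tau_kv_k}\Big)^2\bigg).
\end{equation}

To state the bound of \cite[Theorem 5.6]{bp}, put
$L_i=\sum_{k=i}^rq^{-k}=\frac{q^{r-i+1}-1}{q^r(q-1)}$ and, with
$\tau=\tau_1+\dots+\tau_r$,
\begin{multline*}
 \Lambda(\tau_1,\dots,\tau_r)=\sum_{i=1}^rL_i\Big(2\sqrt{(1-\tau)\tau_i(q-1)q^{i-1}}\\
 +(q-2)q^{i-1}\tau_i+2\,\frac{q-1}q\sum_{k=1}^{i-1}\sqrt{\tau_k\tau_iq^{i+k}}\Big).
\end{multline*}

\begin{theorem}\label{thm:asym}
For $0\le\tau\le1$ let
$$
 R(\tau)=\frac1r\Big(h_q(\tau)+\tau\log_q\frac{q^r-1}{q-1}\Big),\qquad
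 \delta(\tau)=\dcrit-\frac1r
 \max_{\substack{\tau_i\ge0\\ \tau_1+\dots+\tau_r=\tau}}\Lambda(\tau_1,\dots,\tau_r).
$$
If $\delta\ge\delta(\tau)$, then codes of relative distance $\delta$ have
asymptotic rate at most $R(\tau)$, and OOAs of relative strength $\delta$ have
asymptotic rate at least $1-R(\tau)$.
\end{theorem}
\begin{proof}
Take a maximizing $(\tau_1,\dots,\tau_r)$, put $\tau_0=1-\tau$, and define
$\varphi$ by \eqref{eq:phi}. The distribution $\varphi^2$ has mass $1-\tau$ at
zero and mass $\tau$ on the other $q^r-1$ blocks, so $H(\varphi)\le rR(\tau)$.
Expanding the squares in \eqref{eq:E} and using $r\dcrit=r-L_1$, we find
$$
 r\dcrit-\cE(\varphi)=2\sum_{0\le k<i\le r}L_i\sqrt{\tau_k\tau_iv_kv_i}
   +\sum_{i=1}^r(L_iv_i+i-1-L_1)\tau_i.
$$
The first sum accounts exactly for the square roots in $\Lambda$. Since
$L_1\le i-1+L_i$, the coefficient of $\tau_i$ in the second sum is at least
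$L_i(v_i-1)\ge L_i(q-2)q^{i-1}$. Thus
$\cE(\varphi)\le r\dcrit-\Lambda\le r\delta$, and Lemma~\ref{lem:ent} gives
$\rho(\delta)\le R(\tau)$.
\end{proof}

{\em Remarks.} 1. In the arXiv version of \cite{bp}, the middle term of
$\Lambda$ is printed as $(q-2)\tau_i(q^r-q^{i-1})$. This makes no difference
for $q=2$. For $q>2$ it is a misprint: the term is derived there from the
matrix entries $L_if_iq^{i-1}(q-2)$ with $f_i=n\tau_i$, which give the
expression above. The printed version is in fact false. For $q=3$, $r=1$ and
$\tau=1/3$ it would give $\delta(\tau)=0$ and $R(\tau)=h_3(1/3)<1$, although
the whole space has rate $1$.

2. If $\tau_i>0$ for some $i\ge2$, then $\cE(\varphi)<r\dcrit-\Lambda$. So for
$r\ge2$ it is better to use Lemma~\ref{lem:ent} with \eqref{eq:E} directly, as
we do next.

\section{Blocks of Length Two}\label{sec:two}

Put $p=(q-1)/q$ and
$$
 \gamma(y)=p-\frac{q-2}q\,y-\frac2q\sqrt{(q-1)y(1-y)}
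 =1-\frac1q\Big(\sqrt{1-y}+\sqrt{(q-1)y}\Big)^2.
$$
On $[0,p]$ this function decreases from $p$ to $0$. Minimizing the following
bound over $\tau_1,\tau_2$ gives \cite[Theorem 6.1]{bp}, for both codes and
OOAs.

\begin{theorem}
Let $r=2$, $0\le\tau_1\le(q-1)/q^2$ and $0\le\tau_2\le p$. If
$$
 \gamma(\tau_2)+(2-\gamma(\tau_2))(1-\tau_2)\gamma(\tau_1)\le2\delta,
$$
then
\begin{equation}\label{eq:two}
 2\rho(\delta)\le\tau_2+h_q(\tau_1)+(1-\tau_1)h_q\Big(\frac{\tau_2}{1-\tau_1}\Big).
\end{equation}
\end{theorem}

For part of this range we need the usual shortening inequality:
\begin{equation}\label{eq:short}
 1-\rho(\delta)\ge s\,(1-\rho(\delta/s)),\qquad 0<s\le1.
\end{equation}
To see it, restrict an admissible $\mu$ to the vectors whose last $n-k$ blocks
vanish. The transform of the restriction at $\xi$ is the mean of
$\hat\mu(\xi,\xi')$ over $\xi'\in\cQ^{r,n-k}$. So the restriction is
admissible, and $m(k,d)\ge q^{-r(n-k)}m(n,d)$. Now take $k=\lfloor sn\rfloor$.

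\begin{proof}
Put $\sigma=\tau_1/(1-\tau_2)$, so that $\tau_1\le\sigma\le p$. For
$0\le t\le p$, let $\varphi_t$ be the function \eqref{eq:phi} built from the
probability vector $((1-t)(1-\sigma),(1-t)\sigma,t)$, and let
$b_t=(1-t)\gamma(\sigma)$. The terms $i=1,2$ of \eqref{eq:E} equal $b_t$ and
$1-(1-b_t)(1-\gamma(t/(1-b_t)))$. Adding them, and computing the entropy by the
chain rule, we get
\begin{align*}
 \cE(\varphi_t)&=2b_t+(1-b_t)\,\gamma\big(t/(1-b_t)\big),\\
 2-H(\varphi_t)&=1-h_q(t)+(1-t)(1-h_q(\sigma)).
\end{align*}
Conditioning instead on whether the level is $1$ shows that
$H(\varphi_{\tau_2})$ is the right-hand side of \eqref{eq:two}. Write
$b=b_{\tau_2}$. Since $\gamma(\sigma)\le\gamma(\tau_1)$, the hypothesis implies
$$
 2b+(1-b)\gamma(\tau_2)\le2\delta.
$$

If $\tau_2\le p(1-b)$, then $\gamma(\tau_2/(1-b))\le\gamma(\tau_2)$. Hence
$\cE(\varphi_{\tau_2})\le2\delta$, and Lemma~\ref{lem:ent} applies.

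Otherwise, by continuity, $t=p(1-b_t)$ for some $0<t<\tau_2$. Put
$s=(1-\tau_2)/(1-t)$. Then $\cE(\varphi_t)=2b_t=2b/s\le2\delta/s$. The function
$1-h_q$ is convex, nonnegative and zero at $p$, so
$$
 1-h_q(\tau_2)\le\frac{p-\tau_2}{p-t}\,(1-h_q(t))\le s\,(1-h_q(t)).
$$
By \eqref{eq:short} and Lemma~\ref{lem:ent},
$2-2\rho(\delta)\ge s(2-H(\varphi_t))\ge2-H(\varphi_{\tau_2})$, which is
\eqref{eq:two}.
\end{proof}

\end{document}
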